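# An elementary proof of the Caprace–Le Boudec theorem on commensurated subgroups and micro-supported actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caprace and Le Boudec showed that a suitable commensurated subgroup Λ of a finitely generated group Γ forces every faithful minimal micro-supported action of Γ to be an almost boundary with a compressible open set. Up to highly proximal equivalence, the action also extends to the Schlichting completion. Their proof rests on the structure theory of totally disconnected locally compact groups. We give a short direct proof of the whole theorem, under slightly weaker hypotheses, using the action of Γ on the locally finite graph Γ/Λ.

## 1. Introduction

### Definitions

Compact spaces are non-empty and Hausdorff, and measures on them are Radon. We write [a,b] = aba⁻¹b⁻¹, and L′ for the derived subgroup of L. The *support* supp γ of a homeomorphism is the closure of the set of points it moves.

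Let Γ act faithfully on a compact space X. For β ⊆ X open and x ∈ X, put

$$R(\beta)=\{\gamma\in\Gamma:\operatorname{supp}\gamma\subseteq\beta\},\qquad \Gamma_x^0=\{\gamma\in\Gamma: x\notin\operatorname{supp}\gamma\}.$$

- The action is *micro-supported* if R(β) ≠ 1 for every non-empty open β. Since X is regular, this agrees with the definition in [CLB].
- A non-empty open set is *compressible* if there is a point each of whose neighbourhoods contains a translate of it. For a minimal action, every non-empty open set then contains such a translate.
- The action is *strongly proximal* if the orbit closure of every probability measure contains a Dirac mass.
- It is an *almost boundary* if it is minimal and X has a finite Γ-invariant clopen partition such that the stabiliser of each block is strongly proximal on that block.
- It is *strongly just-infinite* if $\langle\Gamma_x^0,\Gamma_y^0\rangle$ has finite index in Γ whenever x ≠ y.
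- An extension Z → X of compact Γ-spaces is *highly proximal* if every non-empty open subset of Z contains a fibre. We write $X\sim_{hp}Y$ if X and Y have a common highly proximal extension.

A subgroup Λ ≤ Γ is *commensurated* if its orbits on Γ/Λ are finite. The *Schlichting completion* Γ//Λ is the closure of the image of Γ in Sym(Γ/Λ), for the topology of pointwise convergence. A group is *monolithic* if it has a smallest non-trivial closed normal subgroup, called its *monolith*. Finally, Res(G) is the intersection of the open normal subgroups of G.

### The theorem

**Theorem.** *Let Γ be a finitely generated group whose proper quotients are virtually polycyclic. Let X be a faithful, minimal, micro-supported compact Γ-space. Let Λ ≤ Γ be a commensurated subgroup such that*

> (∗) *Λ is not commensurate to a normal subgroup of Γ, and every normal subgroup of Γ that contains a finite index subgroup of Λ is finitely generated.*

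*Put H = Γ//Λ. Then:*

**(i)** *X is an almost boundary and has a compressible open set. The group Γ is monolithic, not residually finite, and not amenable.*

**(ii)** *There is a compact Γ-space $Y\sim_{hp}X$ on which the Γ-action extends to a continuous H-action. The quotient G of H by the kernel of this action is monolithic. Its monolith M is non-discrete, non-amenable and compactly generated. Moreover M = Res(G), and G/M is compact-by-discrete.*

**(iii)** *If the action on X is strongly just-infinite, one can take Y = X in (ii).*

### Previous work

Caprace and Le Boudec [CLB, Theorems 1.1 and 5.4] proved this when the proper quotients of Γ are virtually nilpotent and one of the following holds:

1. Λ has infinite index and is not virtually contained in a normal subgroup of infinite index.
2. All normal subgroups of Γ are finitely generated, and Λ is not commensurate to a normal subgroup.

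Both conditions imply (∗). This is clear for the second. Under the first, a normal subgroup that virtually contains Λ has finite index, so it is finitely generated and not commensurate to Λ. Finitely generated nilpotent groups are polycyclic, so the Theorem contains their result in full.

I know of no proof other than the original one. It constructs a monolithic quotient of H by refining the Caprace–Monod decomposition theory [CM]. It then finds a uniformly recurrent subgroup in the Chabauty space of that quotient. To this it applies the theory of centraliser lattices and of their dynamics [CRW1, CRW2, CRWe]. Finally it returns to X through Rubin's reconstruction theorem.

### What is new

The proof below uses none of that machinery, and no result of [CLB]. Beyond basic topology and measure theory (including Baire's theorem and Stone duality), it needs only the following classical facts.

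- Every subgroup of a virtually polycyclic group is finitely generated, and is an intersection of finite index subgroups (Mal'cev [Ma]).
- Compact groups and virtually polycyclic groups are amenable, and amenability of locally compact groups is stable under extensions.

There are three main simplifications.

1. To two cosets u, w ∈ Γ/Λ we attach the intersection S(u,w) of the supports of all elements sending u to w. A counting argument shows that many of these sets have interior (Proposition 4). The compressible set is one of these interiors, so it is found directly in X.
2. One lemma about orbits in a graph (Lemma 3) replaces the structure theory. The structure of G is deduced from the dynamics at the end, instead of being needed at the start.
3. The almost boundary property follows from compressibility by means of an invariant mean on a proper quotient of Γ (Proposition 8).

Several ideas are borrowed, although everything is proved here. The use of $\Gamma_x^0$ at a generic point x, and of rigid stabilisers commuting with a large part of it, comes from [CLB, §4], as does the idea behind (iii). Lemma 2 is known; see [CKRW], where it is attributed to Kropholler. The first half of Proposition 6 adapts an argument of [BEW, Theorem 4.8]. The walk along the graph in Proposition 7 and Step 1 of Proposition 8 adapt arguments of [CRW2, §6]. Step 3 of Proposition 8 is the known statement [CRW2, Proposition 6.24].

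## 2. Two standard lemmas

Say that a homeomorphism g *displaces* β if gβ ∩ β = ∅. Every g ≠ 1 displaces a non-empty open subset of its support.

**Lemma 1.** *Let Γ be any micro-supported group of homeomorphisms of a compact space X, and let β be non-empty and open.*

*(a) X has no isolated points, so β contains infinitely many disjoint non-empty open sets. In particular R(β) is infinite.*

*(b) Γ has trivial centraliser in Homeo(X). Every non-trivial element of R(β) has infinitely many R(β)-conjugates. In particular R(β)′ ≠ 1.*

*(c) A non-trivial subgroup L ≤ Homeo(X) normalised by Γ contains R(α)′ for some non-empty open α. If Γ acts minimally, then L is micro-supported.*

*Proof.* (a) An isolated point x would give R({x}) = 1.

(b) Suppose that g displaces a non-empty open set α. An element commuting with g has g-invariant support, so g commutes with no non-trivial element of R(α). Its conjugates by the infinite group R(α) are therefore pairwise distinct. If g ∈ R(β), we can take α ⊆ β.

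(c) Let g ∈ L displace a non-empty open set α, and let r, s ∈ R(α). The element gr⁻¹g⁻¹ is supported in gα, so it commutes with s. Hence [r,s] = [[r,g],s] ∈ L. If Γ acts minimally, then β meets some translate γα, and L ⊇ R(β ∩ γα)′ ≠ 1. ∎

Let Δ be a commensurated subgroup of a group Q with finite symmetric generating set Σ. The *coset graph* has vertex set Q/Δ, and gΔ is joined to gsΔ for all g ∈ Q and s ∈ Σ. It is connected, and Q acts on it vertex-transitively. It is locally finite, because the neighbours of the vertex Δ form finitely many Δ-orbits.

**Lemma 2.** *A commensurated subgroup Δ of a virtually polycyclic group Q has a finite index subgroup that is normal in Q.*

*Proof.* Let w be the vertex Δ of the coset graph. By Mal'cev's theorem there is a finite index subgroup Q₀ ≤ Q such that Q₀w meets the ball of radius 2 about w only in w. Shrinking Q₀, we may assume that it is normal. The same property then holds at every vertex.

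An element fixing a vertex moves each of its neighbours by at most 2. So an element of Q₀ that fixes a vertex also fixes its neighbours, and hence the whole graph. Thus the kernel of the action lies between Q₀ ∩ Δ and Δ. ∎

## 3. Orbits of normal subgroups

From now on Γ, Λ and X are as in the Theorem. Let V = Γ/Λ be the coset graph, with metric d and base vertex v = Λ. For a finite set F ⊆ V, let $\Gamma_F$ be its pointwise stabiliser. Note that Λ is infinite, by (∗).

**Lemma 3.** *Let N ≠ 1 be a normal subgroup of Γ, and let B ≤ Γ satisfy Nv ⊆ Bv. Then B has a finitely generated subgroup A such that Av = Bv and no non-trivial element of Λ centralises A.*

*Proof.* **Step 1: Nv is infinite, and Bv = Av for some finitely generated A ≤ B.**

Lemma 2, applied in Γ/N, gives a normal subgroup N₀ of Γ that contains N and has finite index in NΛ. By (∗), N₀ is finitely generated and not commensurate to Λ. Hence |Nv| = [NΛ : Λ] is infinite.

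The group BN₀/N₀ is a subgroup of a virtually polycyclic group, so BN₀ is finitely generated. Also BN₀v = BNv = Bv. Let ρ be the largest distance by which a generator of BN₀ moves v. Then every vertex of Bv can be reached from v by steps of length at most ρ inside Bv.

For each of the finitely many w ∈ Bv with d(v,w) ≤ ρ, choose $b_w\in B$ with $b_wv=w$. Let A be the group generated by the $b_w$. Suppose that a ∈ A, u ∈ Bv and d(av,u) ≤ ρ. Then a⁻¹u is one of these vertices w, so $u=ab_wv\in Av$. By induction on the number of steps, Av = Bv.

**Step 2: no non-trivial element of Γ fixes Nv pointwise.**

For w ∈ V, let $\Phi_w$ be the subgroup of N that fixes Nw pointwise. It is normal in N. Its orbits on V are finite, because it fixes a vertex.

Conjugation by Γ permutes the groups $\Phi_w$, so they generate a normal subgroup L of Γ. A finitely generated subgroup of L lies in a finite product $\Phi_{w_1}\cdots\Phi_{w_k}$, and therefore has finite orbits. If L were non-trivial, this would contradict Step 1 with L in place of both N and B. So $\Phi_v=1$.

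Now let c ∈ Γ fix Nv pointwise. Then $[c,n]\in\Phi_v=1$ for all n ∈ N. But N is micro-supported by Lemma 1(c), so c = 1 by Lemma 1(b).

Finally, an element of Λ that centralises A fixes Av ⊇ Nv pointwise, and so is trivial. ∎

## 4. Forced supports

For u, w ∈ V define the closed set

$$S(u,w)=\bigcap_{\gamma\in\Gamma,\ \gamma u=w}\operatorname{supp}\gamma\ \subseteq X .$$

Clearly S(w,γw) ⊆ supp γ and γS(u,w) = S(γu,γw) for all γ ∈ Γ. Moreover

$$x\notin S(u,w)\iff u\text{ and }w\text{ lie in the same }\Gamma_x^0\text{-orbit}.\tag{1}$$

It follows that S(w,w) = ∅, that S(u,w) = S(w,u), and that

$$S(u,w)\subseteq S(u,t)\cup S(t,w)\qquad\text{for all }t\in V.\tag{2}$$

Write u ∼ w if S(u,w) has empty interior. By these properties, ∼ is a Γ-invariant equivalence relation on V.

**Proposition 4.** *Γ acts faithfully on V/∼. That is, for every γ ≠ 1 there is a vertex w such that S(w,γw) has non-empty interior.*

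*Proof.* Suppose that the kernel N is non-trivial. By Baire's theorem, some x ∈ X lies outside the countably many nowhere dense sets S(v,nv), n ∈ N. By (1), $Nv\subseteq\Gamma_x^0v$. Let A be given by Lemma 3 for $B=\Gamma_x^0$.

Being finitely generated, A fixes an open neighbourhood of x pointwise. Remove x from this neighbourhood to get a non-empty open set β. Then R(β) lies in $\Gamma_x^0$ and centralises A. Hence R(β) ∩ Λ = 1, so the map r ↦ rv is injective on R(β).

Let r, s ∈ R(β). Since $Av=\Gamma_x^0v$, we have s⁻¹v = av for some a ∈ A. Therefore

$$d(v,srs^{-1}v)=d(av,rav)=d(av,arv)=d(v,rv).$$

Spheres in V are finite, so r has only finitely many R(β)-conjugates. This contradicts Lemma 1(b). ∎

Let ℛ be the Boolean algebra of regular open subsets of X, that is, of interiors of closed sets. Let 𝒜 ⊆ ℛ consist of the sets that are $\Gamma_F$-invariant for some finite F ⊆ V. It is a Γ-invariant subalgebra.

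**Corollary 5.** *Every non-empty open set β contains a non-empty member of 𝒜.*

*Proof.* Take 1 ≠ γ ∈ R(β), and take w as in Proposition 4. The interior of S(w,γw) is non-empty, lies in β, and is invariant under $\Gamma_{\{w,\gamma w\}}$. ∎

**Proposition 6.** *The action of Λ on X is micro-supported.*

*Proof.* Let N be the set of elements of Γ that centralise some finite index subgroup of Λ. Since Λ is commensurated, N is a normal subgroup of Γ. Every finitely generated subgroup of N is centralised by a finite index subgroup of the infinite group Λ. So Lemma 3, with B = N, forces N = 1.

Let β be non-empty and open. By Corollary 5 it contains a non-empty $\Gamma_F$-invariant open set α, for some finite F. Take 1 ≠ r ∈ R(α). The pointwise stabiliser of F ∪ {v, r⁻¹v} has finite index in Λ. Since N = 1, it contains an element λ that does not commute with r. Then λrλ⁻¹r⁻¹ is non-trivial, is supported in α, and fixes v. ∎

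## 5. Proof of (i)

By Proposition 4 we may view Γ as a subgroup of H. On any finite subset of V, each element of H agrees with an element of Γ. So H preserves both d and ∼. Since V is connected and locally finite, the pointwise stabilisers $H_F$ of non-empty finite sets are compact and open. They form a basis of identity neighbourhoods.

**Proposition 7.** *X has a compressible open set.*

*Proof.* Let K be the kernel of the action of H on V/∼, and put

$$C=\{h\in H:\ d(v,hv)\le2,\ hv\notin Kv\}.$$

This is a finite union of cosets of $H_v$, so it is compact. It is disjoint from K, so each h ∈ C sends some vertex to an inequivalent one. By compactness there are finitely many pairs $u_i\not\sim w_i$ such that each h ∈ C satisfies $hu_i=w_i$ for some i. Let $\sigma_i\ne\varnothing$ be the interior of $S(u_i,w_i)$.

**Claim A.** *The support of every γ ∈ Γ ∩ KC contains some $\sigma_i$.*

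Write γ = kh with k ∈ K and $hu_i=w_i$. By (2),

$$\sigma_i\subseteq S(u_i,\gamma u_i)\cup S(\gamma u_i,w_i)\subseteq\operatorname{supp}\gamma\ \cup\ S(kw_i,w_i).$$

The last set has empty interior, so the open set $\sigma_i\setminus\operatorname{supp}\gamma$ is empty.

**Claim B.** *Every non-trivial λ ∈ Λ has a Γ-conjugate in KC.*

The condition λw ∈ Kw holds for w = v. By Proposition 4 it fails for some w. So there are two adjacent vertices such that it holds at one and fails at the other. As Γ is transitive on V and normalises K, some conjugate γ of λ satisfies γv ∉ Kv and γt = kt, where t is a neighbour of v and k ∈ K. Then k⁻¹γ fixes t, so it moves v by at most 2. Thus k⁻¹γ ∈ C.

By Proposition 6 and the two claims, every non-empty open set contains a translate of some $\sigma_i$. Fix x ∈ X. If no $\sigma_i$ were compressible, then for each i some open neighbourhood of x would contain no translate of $\sigma_i$. The intersection of these finitely many neighbourhoods gives a contradiction. ∎

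Fix a compressible open set σ, and let D be the normal closure of R(σ)′ ≠ 1 in Γ. Every non-empty open set contains a translate of σ. So by Lemma 1(c), every non-trivial normal subgroup of Γ contains D. Thus Γ is monolithic, with monolith D. Since Γ is infinite, all its finite index normal subgroups contain D, and Γ is not residually finite.

By minimality, compressibility and Lemma 1(a), we also have:

> (†) If α ⊆ σ is non-empty and open, then finitely many translates of α cover X, and infinitely many translates of α are pairwise disjoint.

So X carries no invariant probability measure, and Γ is not amenable. The next proposition completes (i).

**Proposition 8.** *X is an almost boundary.*

*Proof.* Let $P=\bigcup_{g\in\Gamma}g\sigma\times g\sigma$. This relation on X is open, reflexive, symmetric and Γ-invariant. The equivalence relation that it generates has open classes. These therefore form a finite clopen partition $X_1,\dots,X_\ell$, whose blocks Γ permutes transitively. Say σ ⊆ X₁, and let Γ₁ be the stabiliser of X₁. It suffices to show that Γ₁ is strongly proximal on X₁.

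**Step 1: the open set O = Dσ satisfies O × O ⊆ P.**

Let (x,y) ∉ P and r ∈ R(gσ). One of x, y lies outside gσ and is fixed by r. So (rx,y) equals (x,y) or (rx,ry), and is not in P.

The groups R(gσ) generate a subgroup containing D. Hence P is invariant under D × 1, and by symmetry under D × D. As σ × σ ⊆ P, this proves Step 1. In particular O ⊆ X₁ and D ≤ Γ₁.

**Step 2: X₁ × X₁ ⊆ P.**

The group Γ/D is amenable. Let m be a left-invariant finitely additive probability measure on it. For x ∈ X and a D-invariant set E ⊆ X, put

$$m_x(E)=m(\{gD: gx\in E\}).$$

Then $m_x$ is finitely additive and Γ-invariant.

Suppose that two translates of O meet. Their intersection is open, so it contains some gσ. It is D-invariant, so it contains Dgσ = gO. All translates of O have the same $m_x$-measure, so the two given translates differ by an $m_x$-null set.

By the definition of X₁, any two translates of O inside X₁ are joined by a finite chain of translates in which consecutive terms meet. Also X₁ is a finite union of translates of O. Hence $m_x(X_1\setminus O)=0$ for every x ∈ X.

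Now let x, y ∈ X₁. The set Γ₁/D has m-measure 1/ℓ, and its subset where gx ∉ O or gy ∉ O is null. So (gx,gy) ∈ O × O ⊆ P for some g. Therefore (x,y) ∈ P.

**Step 3: strong proximality.**

Let μ be a probability measure on X₁. The function (ν,x) ↦ ν({x}) is upper semicontinuous. Indeed, if ν({x}) < c, then ν(f) < c for some continuous f ≥ 0 equal to 1 near x, and this gives the same bound for nearby pairs. Choose (ν,x) maximising this function on the compact set $\overline{\Gamma_1\mu}\times X_1$.

Suppose that $\nu\ne\delta_x$, and take y in the support of $\nu-\nu(\{x\})\delta_x$. By Step 2, some translate τ ⊆ X₁ of σ contains both x and y. Then ν(τ) > ν({x}).

For each open neighbourhood β ⊆ X₁ of x, choose $g_\beta\in\Gamma$ with $g_\beta\tau\subseteq\beta$. Necessarily $g_\beta\in\Gamma_1$. A cluster point of the net $(g_\beta\nu)$ gives mass at least ν(τ) to every closed neighbourhood of x, and hence to {x}. This contradicts maximality, so $\nu=\delta_x$. ∎

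## 6. Proofs of (ii) and (iii)

We first show that the assertions about G hold as soon as the action extends.

**Lemma 9.** *Let H act continuously on a compact space Y. Suppose that the Γ-action on Y is faithful, micro-supported, and has no invariant probability measure. Then the quotient G of H by the kernel of the action has all the properties listed in (ii).*

*Proof.* The group Γ embeds densely in G. Let M be the closure of D in G. It is a normal subgroup of G.

*M is the monolith.* By Lemma 1(b) and (c), applied to Y, every non-trivial normal subgroup of G meets Γ non-trivially. So it contains D, and if it is closed it contains M.

*M is non-discrete.* Let U be the image of $H_v$ in G, a compact open subgroup. By Proposition 6, Lemma 1 applies to Λ. So for each non-empty open β ⊆ σ, the group D ∩ Λ contains (Λ ∩ R(β))′ ≠ 1. Taking infinitely many disjoint such β shows that D ∩ Λ is infinite. It lies in the compact group M ∩ U, so M is not discrete.

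*M is compactly generated.* Lemma 3 gives a finitely generated A ≤ D with Av = Dv, that is, D = A(D ∩ Λ). The subgroup ⟨A, M ∩ U⟩ of M is open, hence closed, and it contains D. So it equals M.

*M = Res(G), and G/M is compact-by-discrete.* The virtually polycyclic group Γ/D maps densely into G/M. Let W be any compact open subgroup of G/M. Its preimage Δ in Γ/D is commensurated and has dense image in W. By Lemma 2, Δ has a finite index subgroup that is normal in Γ/D. The closure of the image of that subgroup is normal in G/M and has finite index in W, so it is compact and open.

Thus G/M has a basis of identity neighbourhoods consisting of compact open normal subgroups. So G/M is compact-by-discrete, and Res(G) ≤ M. Conversely, G is non-discrete, so its open normal subgroups are non-trivial and contain M.

*M is non-amenable.* The discrete quotients of G/M are quotients of Γ/D, so the compact-by-discrete group G/M is amenable. The group G is not amenable, because it preserves no probability measure on Y. Hence M is not amenable. ∎

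### Proof of (ii)

Let Z and Y be the spaces of ultrafilters of ℛ and 𝒜 respectively. For b ∈ ℛ write [b] = {z ∈ Z : b ∈ z}. These clopen sets form a basis of Z.

*The equivalence $X\sim_{hp}Y$.* The space Z is the Gleason cover of X [Gl]. Each z ∈ Z contains all regular open neighbourhoods of exactly one point π(z) ∈ X, and π : Z → X is a continuous equivariant surjection. It is highly proximal, because π⁻¹(x) ⊆ [b] whenever x ∈ b.

The map p : Z → Y, z ↦ z ∩ 𝒜, is also a continuous equivariant surjection. By Corollary 5, every non-empty b ∈ ℛ contains a non-empty a ∈ 𝒜. Then p⁻¹(y) ⊆ [b] for every y ∈ Y with a ∈ y. So p is highly proximal too.

*Extension of the action.* Let h ∈ H, and let a ∈ 𝒜 be $\Gamma_F$-invariant. Put ha = γa, where γ ∈ Γ is any element that agrees with h on F. This does not depend on γ. It does not depend on F either, as one sees by passing to the union of two choices. The set ha is $\Gamma_{hF}$-invariant.

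This defines an action of H on 𝒜 by Boolean automorphisms, since each identity to be checked involves finitely many vertices and so can be checked in Γ. The stabiliser of a contains $H_F$, so it is open. Hence the dual action of H on Y is continuous. It extends the action of Γ.

*The hypotheses of Lemma 9.* The Γ-action on Y is faithful, because by Corollary 5 each γ ≠ 1 displaces a non-empty member of 𝒜. It is minimal, because finitely many translates of any non-empty a ∈ 𝒜 cover X. It has no invariant probability measure, by (†) applied to a non-empty member of 𝒜 inside σ.

An ultrafilter is determined by those of its members that lie inside any given member. Therefore:

> (‡) If γ ∈ Γ fixes pointwise some member of an ultrafilter of ℛ or 𝒜, then γ fixes that ultrafilter.

In particular, for a ∈ 𝒜 the group R(a) fixes every y ∈ Y with a ∉ y. So the action on Y is micro-supported, and Lemma 9 applies. ∎

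### Proof of (iii)

Let z, z′ ∈ Z have the same image y in Y, and put x = π(z) and x′ = π(z′). By (‡), $\Gamma_x^0$ fixes z and $\Gamma_{x'}^0$ fixes z′. So both groups fix y. If x ≠ x′, the hypothesis implies that y has a finite Γ-orbit. This is impossible, since the infinite group Γ acts faithfully and minimally on Y.

Hence π = q ∘ p for a Γ-equivariant surjection q : Y → X. It is continuous because p is a quotient map. The relation q(y) = q(y′) is closed in Y × Y and Γ-invariant, so by density it is H-invariant. The H-action therefore descends to X. It is continuous there, because id × q : H × Y → H × X is a proper surjection, hence a quotient map. By (†), Lemma 9 applies to X. ∎
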